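# REMARKS ON THE HIGGS MASS IN THE CONNES–LOTT MODEL WITH ARBITRARY FERMIONS AND ARBITRARY TRACE

Claude

*Autonomous unpublished manuscript*

Connes and Lott [1] obtain the bosonic lagrangian of the standard model, Higgs sector included, as the squared norm of one curvature on the product of space-time with a finite geometry. The norm comes from a trace, which is not unique. Kastler and Schücker [2] weighted leptons and quarks by $\alpha_l=\frac12(1+x)$ and $\alpha_q=\frac12(1-x)$, and found that $m_H/m_t$ stays between $1.53$ and $\sqrt3$. Later work enlarged the family of traces [3], admitted light Dirac neutrinos [4], and passed to Connes' real spectral triples [5,6]. The most complete result is that of Carminati, Iochum and Schücker [7]. They list all the boson masses and gauge couplings compatible with the known fermions, under a hierarchy hypothesis whose removal they pose as a problem. In all these tree-level analyses the Higgs boson is heavier than the top quark: one finds 289 GeV for $m_t=175$ GeV [8]. The measured 125 GeV has since been accommodated by adding a scalar field, both to the spectral action [9] and to a lorentzian form of the Connes–Lott action [10].

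In this note we determine the Connes–Lott constraints for every trace and every fermion content with one Higgs doublet. They give sharp lower bounds on the Higgs mass: 67 GeV in general, and 104.6 GeV if the only new fermions are sterile neutrinos. Every larger value occurs, so that **the measured masses and gauge couplings can be reproduced without any new scalar**. In return the model constrains the new fermions. With sterile neutrinos and generic lepton mixing, the root mean square of the neutrino Dirac masses must equal $m_W$ to within 1.5%. We also solve the problem of [7]. As in [2] and [7], all results are at tree level.

Let ${\cal A}=\mathbb H\oplus\mathbb C\oplus M_3(\mathbb C)$, with elements $(q,\lambda,c)$, act faithfully on a finite-dimensional Hilbert space $\cal H$, with Dirac operator $\cal D$, chirality $\chi$ and real structure $J$. To allow Majorana masses we take $KO$-dimension six [11]. Orientability and Poincaré duality are not imposed. We write $P_2,P_1,P_3$ for the units of $\mathbb H,\mathbb C,M_3(\mathbb C)$, and $\Omega^1$ for the real span of the operators $a[{\cal D},b]$, $a,b\in\cal A$. The scalar fields are the hermitian elements of $\Omega^1$. Our hypothesis is that they form a single doublet:

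$$\Omega^1=P_2\Omega^1P_1\oplus P_1\Omega^1P_2,\qquad \dim_{\mathbb R}P_2\Omega^1P_1=4.\tag{1}$$

As usual, the gauge algebra is restricted to $su(2)$, $su(3)$ and the hypercharge generator $(0,\frac i2,-\frac i6 1_3)$.

We call a positive definite operator $z$ *admissible* if it commutes with $\chi$, $\cal A$, $\Omega^1$, $J{\cal A}J^{-1}$ and $J\Omega^1J^{-1}$. Then ${\rm tr}(z\,\cdot)$ is a faithful trace on the forms, and gives the scalar product ${\rm Re\,tr}(zX^*Y)$. For the known fermions these are exactly the operators of [6,8]. When $\cal D$ contains gauge-invariant masses, the condition $[z,{\cal D}]=0$ used there is stronger, and we call an admissible $z$ *strict* if it satisfies it. Our bounds hold for all admissible $z$, and the measured values will be reached with a strict one.

We shall see that (1) forces the following form:

$$P_2{\cal H}=\mathbb C^2\otimes E,\quad P_1{\cal H}=F_+\oplus F_-,\quad {\cal D}={\cal D}_0+T+T^*,\quad T=\begin{pmatrix}M_+&0\\0&M_-\end{pmatrix}.\tag{2}$$

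Here $\mathbb C$ acts by $\lambda$ on $F_+$ and by $\bar\lambda$ on $F_-$. The maps $M_\pm:F_\pm\to E$ are the Dirac mass matrices generated by the Higgs field. The operator ${\cal D}_0$ commutes with $\cal A$ and contains all Majorana and vector-like masses. On the space $E$ of doublets put

$$\mu_\pm=M_\pm M_\pm^*,\qquad S=\mu_++\mu_-,\qquad \Delta=\mu_+-\mu_-,\qquad \langle X\rangle=\frac{{\rm tr}(z_EX)}{{\rm tr}\,z_E},\tag{3}$$

where $zP_2=1_2\otimes z_E$. The euclidean bosonic lagrangian is then

$${\cal L}_B=\frac{w_3}4\big(F^{(3)}_{\mu\nu}\big)^2+\frac{w_2}4\big(F^{(2)}_{\mu\nu}\big)^2+\frac{w_1+w_3/6}4\big(F^{(1)}_{\mu\nu}\big)^2+2L|D_\mu\varphi|^2+K(|\varphi|^2-1)^2,\tag{4}$$

with the constants

$$\begin{cases}w_1=\frac12{\rm tr}(zP_1),\quad w_2=\frac12{\rm tr}(zP_2),\quad w_3=\frac13{\rm tr}(zP_3),\\[4pt] L=w_2\langle S\rangle,\\[4pt] K=\frac12w_2\langle2S^2+\Delta^2\rangle-\frac12L^2\left(w_1^{-1}+w_2^{-1}\right).\end{cases}\tag{5}$$

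The conventional lagrangian has gauge terms $\frac1{4g_i^2}(F^{(i)}_{\mu\nu})^2$ and Higgs terms $|D_\mu\phi|^2+\lambda_H(|\phi|^2-v^2/2)^2$, with $m_W=g_2v/2$ and $m_H^2=2\lambda_Hv^2$. Comparison of the gauge terms gives

$$g_3^{-2}=w_3,\qquad g_2^{-2}=w_2,\qquad \kappa:=\frac{g_2^{-2}}{g_1^{-2}-\frac16g_3^{-2}}=\frac{w_2}{w_1}.\tag{6}$$

Comparison of the Higgs terms gives $v^2=4L$ and $\lambda_H=K/4L^2$, whence $m_W^2=L/w_2$ and $m_H^2=2K/L$. Both mass relations are thus *linear* in the average (3):

$$m_W^2=\langle S\rangle,\qquad R:=m_W^2\big(m_H^2+(1+\kappa)m_W^2\big)=\langle2S^2+\Delta^2\rangle.\tag{7}$$

Equivalently,

$$m_H^2=(1-\kappa)\,m_W^2+\frac{2\big\langle(S-m_W^2)^2\big\rangle+\langle\Delta^2\rangle}{m_W^2}.\tag{8}$$

The Higgs mass therefore measures the spread of the Dirac masses around $m_W$, together with their isospin splitting. The earlier predictions were large because every known fermion is much lighter or much heavier than the $W$.

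Those predictions are special cases. If only the top quark is massive, (7) gives $m_H^2=3m_t^2-(1+\kappa)m_W^2$, which reproduces the 289 GeV of [8]. In [2,4,6,7] the potential is computed on the particles alone, so that the antileptons are left out of the $w_1$ occurring in $K$. For $N$ generations, with $w_2=N(\alpha_l+3\alpha_q)$ and $w_1=N(\frac12\alpha_l+3\alpha_q)$, (5) gives the constants $L$ and $K$ of [2]. With $w_1=w_2$ it gives those of Gracia-Bondía [4], whose formulae already contain a neutrino Dirac matrix, neglected there against the top mass.

For numerical statements we use the following central values [12], with the couplings taken at the $Z$ mass as in [7]:

$$\begin{gathered}m_W=80.37,\quad m_H=125.2,\quad m_t=172.6,\quad m_b=4.18,\quad m_c=1.27,\quad m_\tau=1.777\ \ {\rm GeV},\\ 4\pi/g_1^2=98.34,\quad 4\pi/g_2^2=29.59,\quad 4\pi/g_3^2=8.47.\end{gathered}\tag{9}$$

They give $\kappa=0.3053$ and $R=3.732\,m_W^4$. The first consequence of (7) concerns arbitrary fermions.

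**(I)** *In every model satisfying* (1) *with $\Delta\ne0$,*

$$m_H^2>(1-\kappa)\,m_W^2,\tag{10}$$

*and $S$ has an eigenvalue $s$ with*

$$(s-m_W^2)^2\le\tfrac12m_W^2\big(m_H^2-(1-\kappa)m_W^2\big).\tag{11}$$

*Conversely, let $g_1,g_2,g_3,m_W,m_H$ be positive numbers satisfying $0<\kappa<1$ and* (10)*. They are produced by a strict $z$ from the known fermions and two vector-like lepton families, whose vector-like masses are arbitrary.*

With the values (9), the bound (10) is 67.0 GeV, and (11) places $\sqrt s$ between 21 and 112 GeV. For the known fermions, Weyl's inequalities show that each eigenvalue of $S$ is at least $m_t^2$ or at most $m_b^2+m_c^2$. A new Yukawa coupling is therefore unavoidable.

The most economical source of such a coupling is the *standard model with $n\ge0$ singlets*. Here $E=(\mathbb C^N\otimes\mathbb C^3)\oplus\mathbb C^N$ labels the left-handed quark and lepton doublets. The space $F_+$ contains the $u_R$ and $n$ right-handed neutrinos, and $F_-$ consists of the $d_R$ and $e_R$. The algebra acts by $c$ on the antiquarks and by $\lambda$ on all antileptons, which thus lie in $\ker M_+\subset F_+$. The operator ${\cal D}_0$ is the sum of $J(T+T^*)J^{-1}$ and a Majorana block joining the singlets to their conjugates. On quarks $\mu_\pm$ are denoted $\mu_u,\mu_d$, and on leptons $\mu_\nu,\mu_e$.

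Split the quark and lepton generation spaces into orthogonal subspaces $E_j$ irreducible under $\mu_\pm$. With ${\rm tr}_j$ the normalized trace on $E_j$, put

$$s_j={\rm tr}_jS,\qquad r_j={\rm tr}_j(2S^2+\Delta^2),\qquad k_j=\frac{{\rm rank}\,\mu_+|_{E_j}+{\rm rank}\,\mu_-|_{E_j}}{2\dim E_j}.\tag{12}$$

**(II)** *Fix any $N$, $n$, fermion masses and mixings. Positive numbers $g_1,g_2,g_3,m_W,m_H$ are produced by an admissible $z$ if and only if there are $p_j>0$ with*

$$\sum p_j=1,\qquad \sum p_js_j=m_W^2,\qquad \sum p_jr_j=R,\qquad \sum p_jk_j<\kappa^{-1}.\tag{13}$$

*In particular, for $0<\kappa<1$ the pair $(m_W^2,R)$ fills the relative interior of the convex hull of the points $(s_j,r_j)$.*

No hierarchy and no non-degeneracy of the mixing are assumed. In the convention of [7], where $n=0$, the same statement holds with $\kappa$ replaced by $1/\sum p_jk_j$ in the definition of $R$. This solves the problem posed there. The two Higgs bounds of [7] come from the segments joining the quark point to the electron and $\tau$ points.

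For the last two statements we take $N=3$ and the observed charged fermions, and let the neutrino sector vary.

**(III)** *Let $0<\kappa<1$ and $m_W^2\ge2m_\tau^2$. The numbers $g_1,g_2,g_3,m_W,m_H$ are produced by an admissible $z$ in some standard model with singlets if and only if*

$$m_H^2>(1-\kappa)\,m_W^2+\frac{(m_W^2-2m_\tau^2)^2}{m_W^2}.\tag{14}$$

*Three singlets then suffice, and the seesaw mass matrix of the light neutrinos may be any invertible symmetric matrix.*

With the values (9), the bound (14) is 104.6 GeV.

**(IV)** *Suppose that the lepton mixing is generic, in the sense that $\mu_\nu$ and $\mu_e$ have no common non-trivial invariant subspace. If the values* (9) *are reproduced, the eigenvalues $m_1^2,m_2^2,m_3^2$ of $\mu_\nu$ satisfy*

$$79.2\ {\rm GeV}<\Big(\frac{m_1^2+m_2^2+m_3^2}3\Big)^{1/2}<m_W,\qquad 44\ {\rm GeV}<m_i<105\ {\rm GeV}.\tag{15}$$

*Such models exist with three singlets. With a strict $z$ and a non-zero Majorana block, they exist with four singlets and not with fewer.*

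We now prove these assertions, beginning with (2). For $i\ne j$ we have $P_i{\cal D}P_j=P_i[{\cal D},P_j]\in P_i\Omega^1P_j$. By (1), the only off-diagonal blocks of $\cal D$ are therefore $T=P_2{\cal D}P_1$ and $T^*$. Since $P_i\Omega^1P_i=0$, the diagonal part ${\cal D}_0$ commutes with $\cal A$.

It follows from (1) that $T\neq0$, so $\mathbb HT$ has real dimension four and equals $P_2\Omega^1P_1$. Hence $T\cdot(0,i,0)=qT$ for some quaternion $q$, and applying this twice gives $q^2=-1$. After conjugation by a unit quaternion we may take $q=i\tau_3$. Then $T$ maps $F_+$ to the upper and $F_-$ to the lower component of $\mathbb C^2\otimes E$, which is (2).

An admissible $z$ commutes with $T$ and $T^*$. Consequently $z_E$ commutes with $\mu_\pm$, and

$${\rm tr}\big(z(M_\pm^*M_\pm)^k\big)=w_2\langle\mu_\pm^k\rangle,\qquad k\ge1.\tag{16}$$

To derive (4) we use the known form of the Yang–Mills action on the product of space-time with a finite geometry ([13], and [8], Sect. 3.6). For a hermitian one-form $H=\sum a_i[{\cal D},b_i]$ put

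$$\Phi={\cal D}+H,\qquad C=\sum[{\cal D},a_i][{\cal D},b_i]+H^2.$$

Let the junk $\cal J$ be the space of sums $\sum[{\cal D},a_i][{\cal D},b_i]$ for which $\sum a_i[{\cal D},b_i]=0$. Up to a positive factor, which we absorb in $z$,

$${\cal L}_B=\tfrac12\sum_{\mu,\nu}\|F_{\mu\nu}\|^2+\sum_\mu\big\|\partial_\mu\Phi+[A_\mu,\Phi]\big\|^2+{\rm dist}(C,{\cal A}+{\cal J})^2.\tag{17}$$

The operator $\cal D$ enters the construction only through its commutators with $\cal A$. We may thus replace it by ${\cal D}_1=T+T^*$, with which every admissible $z$ commutes.

The standard generators of $su(3)$ and $su(2)$ and the hypercharge generator are mutually orthogonal. Their squared norms are $w_3/2$, $w_2/2$ and $w_1/2+w_3/12$, which gives the gauge terms of (4). Next, $\Phi=\varphi T+T^*\varphi^*$ with a quaternion $\varphi$, whose second column is the Higgs doublet, and $\varphi^*\varphi=|\varphi|^21_2$. By (16), the second term of (17) is $2|D_\mu\varphi|^2\,{\rm tr}(zT^*T)=2L|D_\mu\varphi|^2$.

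For the potential, the identity $\{{\cal D}_1,a[{\cal D}_1,b]\}=[{\cal D}_1,a][{\cal D}_1,b]+a[{\cal D}_1^2,b]$ gives

$$C=\Phi^2-{\cal D}_1^2-\sum a_i[{\cal D}_1^2,b_i],\qquad {\cal D}_1^2=\tfrac12(1_2\otimes S+\tau_3\otimes\Delta)\oplus T^*T.\tag{18}$$

Only the term $\tau_3\otimes\Delta$ fails to commute with $\cal A$, and $\tau_3\in i\mathbb H$. Every $a[{\cal D}_1^2,b]$ therefore lies in $i\mathbb H\otimes\Delta$, and so does $\cal J$.

Conversely, for $a,b\in\mathbb H$ we have $a[{\cal D}_1,b]-P_2[{\cal D}_1,ab]=0$. The corresponding element of $\cal J$ is $\frac12[\tau_3,a]b\otimes\Delta$. Taking $a=i\tau_1$ and varying $b$ shows that ${\cal J}=i\mathbb H\otimes\Delta$. As $\varphi\tau_3\varphi^*\in i\mathbb H$, we obtain

$$C\equiv(|\varphi|^2-1)\,C_0\pmod{\cal J},\qquad C_0=\big(\tfrac12\,1_2\otimes S\big)\oplus T^*T.\tag{19}$$

The trace of a quaternion is real, and so are $\langle\Delta\rangle$ and $\langle S\Delta\rangle$. Hence $\cal J$ is orthogonal to $\cal A$ and to $C_0$. By (16), the scalar product of $C_0$ with $(q,\lambda,c)$ is $L(\frac12{\rm tr}\,q+{\rm Re}\,\lambda)$. The projection of $C_0$ on $\cal A$ is thus $\frac L{2w_2}P_2+\frac L{2w_1}P_1$, with squared norm $\frac12L^2(w_1^{-1}+w_2^{-1})$. Finally

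$$\|C_0\|^2=w_2\big\langle\tfrac12S^2+\mu_+^2+\mu_-^2\big\rangle=\tfrac12w_2\langle2S^2+\Delta^2\rangle.$$

Subtraction gives $K$, and completes the derivation of (4)–(8).

*Proof of* (I). The average (3) is faithful, so (8) implies (10). It also shows that $\langle(S-m_W^2)^2\rangle$ is at most the right-hand side of (11), so some eigenvalue satisfies (11).

For the converse add two vector-like lepton families, $k=1,2$ (vector-like doublets were introduced for the spectral action in [14]). Each has a left-handed and a right-handed copy of a doublet, of a neutral singlet and of a charged singlet. The two copies are joined by a mass term, which belongs to ${\cal D}_0$. Couple each doublet to the two singlets of opposite chirality with one Dirac mass $(\sigma_k/2)^{1/2}$. On family $k$ we then have $S=\sigma_k$ and $\Delta=0$.

Take $z$ to be a scalar on each of five subspaces: the known particles, the particles of the first new family, those of the second, the antiquarks, and all the antileptons. Such a $z$ is strict. Give the known doublets total weight $\varepsilon$ in the average (3). Equations (7) then prescribe the averages $W'$ of $S$ and $R'$ of $2S^2$ over the new families, and $(W',R')\to(m_W^2,R)$ as $\varepsilon\to0$.

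Now (10) says that $R>2m_W^4$. For small $\varepsilon$ we thus have $W'>0$ and $R'>2W'^2$. Any positive mean and positive variance are realized by a distribution on two points of $(0,\infty)$, and this provides $\sigma_1,\sigma_2$ and their weights. The overall scale of $z$ fixes $g_2$, and the antiquark weight fixes $g_3$. The particles contribute at most $w_2$ to $w_1$, so the antileptons can be weighted to give any $w_1>w_2$, that is, any $\kappa\in(0,1)$. ∎

*Proof of* (II). An admissible $z_E$ commutes with $J{\cal A}J^{-1}$. It therefore preserves quarks and leptons and acts trivially on colour. Its compression to $E_j$ commutes with $\mu_\pm$, and is a positive scalar by Schur's lemma. On the algebra generated by $\mu_\pm$ we thus have $\langle\cdot\rangle=\sum p_j{\rm tr}_j$ with $p_j>0$, and (7) gives the equalities in (13).

The range projections of $\mu_\pm$ are polynomials in $\mu_\pm$ without constant term. By (16), the range of $T^*$ therefore contributes $w_2\sum p_jk_j$ to $w_1$. Its complement in $P_1\cal H$ contains the antileptons and contributes a positive amount. This gives the inequality in (13).

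Conversely, given the $p_j$, choose $z_E$ scalar on each $E_j$, with these weights and with ${\rm tr}\,z_E=g_2^{-2}$. Transport it to the ranges of $M_\pm^*$ by the partial isometries in the polar decompositions of $M_\pm$. Then $z$ commutes with $T$. Let $z$ be a positive scalar $\theta$ on the rest of $P_1\cal H$, and another positive scalar on the antiquarks.

On particles, $J\Omega^1J^{-1}$ vanishes, and $J{\cal A}J^{-1}$ acts through colour on quarks and by scalars on leptons. On antiquarks and on antileptons $z$ is scalar. Hence $z$ is admissible. The antiquark weight fixes $g_3$, and $\theta$ gives any value $\kappa^{-1}>\sum p_jk_j$. The last assertion of (II) follows from $k_j\le1$. ∎

*Proof of* (III). The observed Kobayashi–Maskawa matrix makes the quarks a single block, with data $(s_q,r_q,1)$. The sum $3s_q$ of the six squared quark masses is less than $\sqrt3\,m_t^2$. Therefore, with traces over the three generations,

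$$r_q={\rm tr}\big(\mu_u^2+\mu_d^2+\tfrac23\mu_u\mu_d\big)\ge m_t^4>3s_q^2.\tag{20}$$

Let $S'$ and $\Delta'$ agree with $S$ and $\Delta$ on leptons, and let both equal the number $s_q$ on quarks. Extend $\mu_e$ by zero on quarks. Then $\langle S'\rangle=m_W^2$ and $\langle\Delta'\rangle=m_W^2-2\langle\mu_e\rangle$, with $\langle\mu_e\rangle<m_\tau^2$. By (20) and the Cauchy–Schwarz inequality,

$$R\ge\langle2S'^2+\Delta'^2\rangle\ge2m_W^4+\big(m_W^2-2\langle\mu_e\rangle\big)^2>f(m_W^2,m_\tau^2),\tag{21}$$

where $f(s,e)=2s^2+(s-2e)^2$. This is (14).

For the converse take $n=3$ and an invertible Dirac matrix $M_\nu$, diagonal in the charged-lepton basis. Each lepton $\ell$ is then a block with data $(s_\ell,f(s_\ell,m_\ell^2),1)$, where $s_\ell>m_\ell^2$ is free. Fix $s_e$, and give weight $\varepsilon$ to the quarks and to the electron. The $\mu$ and $\tau$ blocks must then supply averages $(W',R')$, which tend to $(m_W^2,R)$ as $\varepsilon\to0$. For small $\varepsilon$ we have $W'>m_\tau^2$ and $R'>f(W',m_\tau^2)$.

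Give these two blocks relative weights $t$ and $1-t$, and put

$$s_\mu=W'+(1-t)\eta,\qquad s_\tau=W'-t\eta,\qquad 0<t<1,\quad 0<t\eta<W'-m_\tau^2.$$

The average of $S$ is then $W'$. On this connected domain the function

$$t\,f(s_\mu,m_\mu^2)+(1-t)\,f(s_\tau,m_\tau^2)$$

is continuous. As $t\to0$ it tends to $f(W',m_\tau^2)$ if $\eta$ is fixed, and to infinity if $t\eta$ is fixed. It therefore takes the value $R'$, and (II) provides $z$.

The Majorana matrix $M$ has played no part. For a given invertible symmetric matrix $m$, the choice $M=-M_\nu^Tm^{-1}M_\nu$ makes the seesaw matrix $-M_\nu M^{-1}M_\nu^T$ equal to $m$. ∎

*Proof of* (IV). We use units in which $m_W=1$. There are now two blocks, the quarks with weight $p$ and the leptons with weight $1-p$:

$$1=p\,s_q+(1-p)\,s_l,\qquad R=p\,r_q+(1-p)\,r_l.\tag{22}$$

Put $\bar e={\rm tr}_l\,\mu_e$. The matrix $\mu_\nu+\frac13\mu_e$ has mean eigenvalue $s_l-\frac23\bar e$. Let $\sigma^2$ be the variance of its three eigenvalues. Completing the square, and using $s_l^2\ge2s_l-1$,

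$$r_l=3\big(s_l-\tfrac23\bar e\big)^2+3\sigma^2+\tfrac83{\rm tr}_l\,\mu_e^2\ \ge\ 6s_l-3-4s_l\bar e+3\sigma^2.$$

Insert this in (22) and use $(1-p)s_l=1-ps_q\le1$. The result is

$$R-3+4\bar e\ \ge\ p\,(r_q-6s_q+3)+3(1-p)\sigma^2.\tag{23}$$

The values (9) give $1.53<s_q<1.54$, $r_q\ge m_t^4>21.27$, $\bar e<1.7\cdot10^{-4}$ and $R<3.7321$. Hence

$$15p+3(1-p)\sigma^2<0.733,\qquad\text{and in particular}\qquad p<0.049.\tag{24}$$

Since $s_l=1-p(s_q-1)/(1-p)$, we obtain $1-0.57p<s_l<1$. Thus ${\rm tr}_l\,\mu_\nu=s_l-\bar e$ lies between $0.9718$ and $1$, which gives the first part of (15).

From (24) we also have

$$2\sigma^2<\tfrac23(0.733-14p)<(0.6991-6p)^2.$$

Each of three real numbers lies within $\sqrt2\,\sigma$ of their mean. Removing $\frac13\mu_e$ lowers each eigenvalue by at most $\frac13m_\tau^2$, and $\frac23\bar e+\frac13m_\tau^2<0.0003$. It follows that $0.30<m_i^2<1.70$, which gives the second part of (15).

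For existence, choose a positive matrix $\nu_0$ close to $1_3$, of normalized trace one and with non-zero off-diagonal entries. The mixing of $\mu_\nu=\rho\,\nu_0$ with $\mu_e$ is then generic. For $0\le p\le0.1$, the first equation of (22) determines $\rho>0$ continuously. The quantity $pr_q+(1-p)r_l$ is close to 3 at $p=0$. At $p=0.1$ it exceeds $4.49$, by the estimate leading to (23). It therefore equals $R$ for some intermediate $p$, and (II) gives an admissible $z$ with $n=3$.

To obtain a strict $z$, add a fourth singlet which has only a Majorana mass of its own. Let $z$ equal $\xi$ on quarks, $\tilde\xi$ on antiquarks, $\zeta$ on the fourth singlet and its conjugate, and $y$ on all other leptons and antileptons. It commutes with $\cal D$ for every Majorana matrix of the first three singlets. Counting states,

$$w_2=9\xi+3y,\qquad p=\frac{9\xi}{w_2},\qquad w_3=12\tilde\xi,\qquad \frac1\kappa=3-2p+\frac\zeta{w_2}.\tag{25}$$

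As $1/\kappa=3.28>3$, these equations have a positive solution $\xi,y,\tilde\xi,\zeta$.

Fewer singlets do not suffice. By (15), $\mu_\nu$ is invertible, so $n\ge3$. If $n=3$, irreducibility and $[z,T]=0$ make $z$ a scalar $y$ on all leptons. The same argument applied to $J^{-1}zJ$ makes $z$ a scalar $\tilde y$ on all antileptons. Commutation with a non-zero Majorana block forces $y=\tilde y$. Then (25) holds with $\zeta=0$ and gives $1/\kappa<3$, contrary to (9). ∎

It is instructive to follow the passage from the old prediction to the measured value. Take three equal neutrino Dirac masses $m_D$ with equal weights, neglect all charged fermions except the top, and keep $m_W$, $m_t$ and $\kappa$ as in (9). The quark weight is related to the parameter of [2] by $p=3\alpha_q/(\alpha_l+3\alpha_q)$, that is, $x=(3-4p)/(3-2p)$. Equations (22) give the following table, whose first and last columns are limits:

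| $p$ | 0.650 | 0.4 | 0.2 | **0.0485** | 0 |
|---|---|---|---|---|---|
| $x$ | 0.234 | 0.636 | 0.846 | **0.967** | 1 |
| $m_D$ (GeV) | 0 | 64.4 | 74.8 | **79.3** | 80.4 |
| $m_H$ (GeV) | 284.5 | 226.5 | 175.1 | **125.2** | 104.6 |

We end with five remarks.

(i) By (24), generic mixing requires $x>0.966$. Kastler and Schücker [2] were led towards $x=1$ by the weak mixing angle, and asked whether leptons dominate the trace. In their model that limit sends $m_t/m_W$ to infinity. Here lepton dominance is forced by the Higgs mass, with the top at its measured value.

(ii) The existence of a solution does not depend on including the antileptons in the potential. In the convention of [2,4], with three singlets, $\kappa$ is replaced by 1 in $R$. Then $R=4.43\,m_W^4<4.49\,m_W^4$, and the continuity argument for (IV) still solves (22).

(iii) A large neutrino Yukawa coupling hidden by the seesaw has been used with the spectral action, where it adjusts the top mass [15]. It also appears in [10], where the trace is unweighted, the constraints are imposed at high energy, and the minimal model leaves the Higgs at least 30% too heavy. The effect found here uses such a coupling together with a trace dominated by leptons.

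(iv) In the ordinary seesaw, the Dirac masses (15) call for Majorana masses of order $10^{14}$ GeV or more. For admissible $z$ this scale is not required. Three further singlets without Yukawa couplings leave the data (12) unchanged, and allow an inverse seesaw [16] with much lighter sterile states. The vector-like masses in (I) are free even for strict $z$. We have not compared these options with electroweak precision data.

(v) The Connes–Lott relations are not preserved by the ordinary renormalization flow [17], and nothing here changes that. The running couplings at the top mass [18] give $8\lambda_H/g_2^2\simeq2.40$ and $2-\kappa\simeq1.69$, so they too satisfy (14). Since $\lambda_H$ decreases with energy, a rough extrapolation suggests that (14) is saturated in the TeV range. Our results concern the low-energy reading of the constraints adopted in [2,7], and make no claim at a unification scale.
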